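\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\title{Why Roy's theorem has no \\ multiparametric analogue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rad}{rad}
\renewcommand{\vec}[1]{\mathbf{#1}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
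\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\La}{\Lambda}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\osc}[1]{\langle#1\rangle}

\begin{document}

\maketitle

\begin{abstract}
Roy's theorem describes the successive minima of a lattice along a one-parameter family of convex bodies by a few local rules. German and Roy asked for such a description when there are several parameters. We show that none exists. On every space of two or more parameters there is a map which agrees, up to a bounded error, with the minima of some lattice on each ball of radius proportional to its distance from the origin, although no lattice follows it even up to a sublinear error. The reason is a rigidity theorem: real lattices whose minima follow a certain periodic map behave as specialisations of lattices over a polynomial ring. We also show that in dimension three the realisation problem already contains Hall's conjecture, the $abc$ conjecture, and Hilbert's tenth problem over $\Q$.
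\end{abstract}

\section{Introduction}

The central result of the parametric geometry of numbers of Schmidt and Summerer \cite{SS09}, \cite{SS13} is Roy's theorem \cite{R15}. It states that, up to a bounded error, the successive minima functions are exactly the so called $n$-systems. These are piecewise linear maps defined by conditions on an arbitrarily small neighbourhood of each point. The theorem was extended to other one-parameter families in \cite{DFSU} and \cite{Solan}, and to polynomial rings over an arbitrary field in \cite{RW}.

German \cite{G} posed the problem of finding an analogue for several parameters. Roy \cite[Section 1]{R26} calls it the main open problem of the subject. He asks whether, in dimension $d\geq3$, the constraints coming from geometry of numbers characterise the successive minima up to a bounded error, and notes that even a characterisation up to a sublinear error would be useful.

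The question does not specify which constraints are allowed. We answer it negatively for two classes of constraints, each of which includes the rules defining $n$-systems: the local ones (Theorem \ref{t:nonlocal}), and those that can be checked by an algorithm (Corollary \ref{cor:H10} together with \cite{OpenAI}).

\subsection{The realisation problem}

All lattices in $\R^d$ are assumed to have covolume $1$. We write $|\cdot|$ for the supremum norm, $\vec e_1,\ldots,\vec e_d$ for the standard basis, and set
\[
  \vec 1=(1,\ldots,1),\quad
  \tr\tau=\sum_i\tau_i,\quad
  \osc\tau=\max_{i,j}|\tau_i-\tau_j|,\quad
  \cT=\{\tau\in\R^d\mid\tr\tau=0\}.
\]
For $\tau\in\R^d$ let $L_k(\La,\tau)$ be the logarithm of the $k$-th successive minimum of the box $\{|z_i|\leq e^{\tau_i},\ i=1,\ldots,d\}$ with respect to $\La$. The map $\vec L=(L_1,\ldots,L_d)$ is piecewise linear and $1$-Lipschitz in $\tau$, and $\vec L(\La,\tau+c\vec 1)=\vec L(\La,\tau)-c\vec 1$. By the last rule we extend every map given on $\cT$ to $\R^d$.

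As shown in \cite{G}, approximation with nontrivial weights corresponds to a two-dimensional subspace of $\cT$, and exponents of lattices correspond to $\cT$ itself. Our main result covers both cases.

\begin{theorem}\label{t:nonlocal}
Let $V$ be a subspace of $\cT$, $\dim V\geq2$. There are $c,C>0$ and a continuous piecewise linear map $\vec Q:V\to\R^d$ with the following properties:
\begin{enumerate}[\upshape(i)]
\item for each $\tau_0\in V$ there is a lattice $\La$ such that
\[
  |\vec L(\La,\tau)-\vec Q(\tau)|\leq C
  \quad\text{ whenever }\tau\in V,\ |\tau-\tau_0|\leq c|\tau_0|;
\]
\item for every lattice $\La$ we have
$\displaystyle\limsup_{\tau\in V,\ |\tau|\to\infty}\frac{|\vec L(\La,\tau)-\vec Q(\tau)|}{|\tau|}>0$.
\end{enumerate}
\end{theorem}

Thus, up to a bounded error, $\vec Q$ obeys every law that holds for all lattices and involves only points of one such ball. Nevertheless, it cannot be realised in either of the senses proposed by Roy.

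We shall work with scaling limits of $\vec L$.

\begin{definition}
A map $\vec P=(P_1,\ldots,P_d)$ on a nonempty set $D\subset\R^d$ is called a \emph{profile} if there are lattices $\La_n$ and numbers $N_n\to+\infty$ such that $N_n^{-1}\vec L(\La_n,N_n\tau)\to\vec P(\tau)$ for each $\tau\in D$.
\end{definition}

By the Lipschitz property, every profile extends to a profile on $\R^d$, and a map is a profile once its restrictions to bounded sets are. Lemma \ref{l:mixing} below shows that a profile on a bounded set always occurs in a single lattice, at a distance from the origin proportional to $N_n$. So a description of $\vec L$ up to $o(|\tau|)$ has to describe all profiles.

\subsection{Rigidity}

The hyperplanes $\tau_i-\tau_j\in\Z$ cut $\cT$ into closed simplices, called \emph{alcoves}. Their vertices are the projections of the points of $\Z^d$ along $\vec 1$. Let $\vec E$ be the map that is affine on alcoves and whose value at $\sigma\in\Z^d$ is the nondecreasing tuple of integers that differ by at most $1$ and sum to $-\tr\sigma$. It corresponds to Mahler's perfect systems, see \cite{M68}, \cite{RW}.

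A \emph{formal lattice} over a field $\F$ is a module $M=h\,\F[t]^d$, where $h\in\mathrm{GL}_d(\F(t))$ and $\deg\det h=0$. Its minima $\vec L(M,\tau)$ are taken with respect to $\max_i(\deg z_i-\tau_i)$.

\begin{theorem}\label{t:rigidity}
Let $d\geq3$ and let $\vec P:\cT\to\R^d$ coincide with $\vec E$ outside a bounded set. The following statements are equivalent:
\begin{enumerate}[\upshape(i)]
\item $\vec P$ is a profile;
\item on each bounded set $\vec P=\vec L(M,\cdot)$ for some formal lattice $M$ over $\Q$;
\item on each bounded set $\vec L(\La_N,N\tau)=N\vec P(\tau)+O(1)$ as $N\to+\infty$, for some lattices $\La_N$.
\end{enumerate}
\end{theorem}

\subsection{Universality}

Let $d=3$. A \emph{pattern} is a finite list of conditions of the form $P_1(\tau)\leq0$, $P_1(\tau)=0$, or $P_1(\tau)>0$, with $\tau\in\Q^3$. It is \emph{realisable} if some profile satisfies it. In effect, a pattern says which of finitely many boxes contain nonzero lattice points.

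\begin{definition}
A \emph{height problem} is a finite system of polynomial equations with integer coefficients in $y_1,\ldots,y_\nu$, together with a condition $\deg y_i\leq b_i$ for each $i$ and a condition $\deg y_i>a_i$ for some $i$. Here $a_i<b_i$ are rational and $b_i\geq0$. The problem is \emph{solvable} if there are $N_n\to+\infty$ and rational solutions $\vec y^{(n)}$ with denominators $e^{o(N_n)}$ such that the limits
\[
  \deg y_i=\lim_{n\to\infty}N_n^{-1}\log\big|y_i^{(n)}\big|\in[-\infty,+\infty)
\]
exist and satisfy these conditions.
\end{definition}

A negative $a_i$ merely says that $y_i\neq0$.

\begin{theorem}\label{t:universal}
There is an algorithm which turns any height problem into a pattern that is realisable if and only if the problem is solvable.
\end{theorem}

Hall's conjecture, in its usual weak form, asserts that $|x^3-y^2|\gg_\e x^{1/2-\e}$ for all positive integers with $x^3\neq y^2$.

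\begin{corollary}\label{cor:abc}
One can write down a single pattern that is realisable if and only if Hall's conjecture is false. One can also write down a sequence of patterns such that at least one of them is realisable if and only if the $abc$ conjecture is false.
\end{corollary}

\begin{corollary}\label{cor:H10}
Consider the maps given on a hexagon $\{\tau\in\cT\mid\osc\tau\leq l\}$, $l\in\mathbb N$, that are affine on alcoves and integral at points of $\Z^3$. An algorithm recognising the profiles among these maps would decide whether a polynomial with integer coefficients has a rational zero.
\end{corollary}

According to the recent preprint \cite{OpenAI}, the latter problem is undecidable. None of our proofs uses that result.

Several ingredients are classical. The field in Section \ref{sec:reduced} is Robinson's \cite{Rob}. The three-term relations in Section \ref{sec:variable} are familiar from Hermite--Pad\'e approximation and from Desargues maps \cite{Dol}. Counting zero-patterns \cite{RBG} is a standard way to find non-realisable objects. The link between Hankel determinants and $t$-adic approximation is the basis of \cite{ANL}. Encoding equations by incidences goes back to von Staudt and Mn\"ev \cite{Mnev}, and Billey and Vakil \cite{BV} used incidence configurations to disprove a similar realisability conjecture for flags.

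\vskip 5mm
Section \ref{sec:general} treats formal lattices and limits of real lattices on an equal footing. Section \ref{sec:rigidity} contains the proofs of Theorems \ref{t:rigidity} and \ref{t:nonlocal}. Section \ref{sec:universality}, which is independent of Section \ref{sec:rigidity}, is devoted to Theorem \ref{t:universal} and its corollaries.

\section{Lattices over rings with a degree}\label{sec:general}

\subsection{Reduced bases}\label{sec:reduced}

We use two kinds of triples $\F\subset\A\subset\K$. In a \emph{formal triple} $\F$ is a field of characteristic zero, $\A=\F[t]$, $\K=\F(t)$, and $\deg$ is the usual degree.

A \emph{limit triple} depends on a sequence $N_n\to+\infty$ and a non-principal ultrafilter $\omega$. For a real sequence $\xi=(\xi_n)$ set
\[
  \deg\xi=\lim\nolimits_\omega N_n^{-1}\log|\xi_n|.
\]
The sequences with $\deg\xi<+\infty$, taken modulo those with $\deg\xi=-\infty$, form a field $\K$. Let $\A\subset\K$ consist of the classes of $(p_n/q_n)$ with $p_n\in\Z$, $q_n\in\mathbb N$, $\deg(q_n)=0$. Let $\F$ consist of the elements of $\A$ of degree at most $0$. Such a sequence $(p_n/q_n)$ has nonnegative degree, unless $p_n=0$ for $\omega$-almost all $n$. Hence $\F$ is a field, and we have the following \emph{transfer property}: finitely many polynomial equations and inequations over $\Z$ that hold for some elements of $\A$ also hold for their $n$-th terms, for $\omega$-almost all $n$.

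In both cases $-\deg$ is a valuation on $\K$, and
\begin{equation}\label{eq:discrete}
  \{a\in\A\mid\deg a\leq0\}=\F,\qquad\{a\in\A\mid\deg a<0\}=\{0\}.
\end{equation}
Besides that, $\A$ contains an element of degree $1$, and for each $\xi\in\K$ there is $a\in\A$ with $\deg(\xi-a)\leq0$.

An \emph{$\A$-lattice} is a module $M=h\A^d$ with $h\in\mathrm{GL}_d(\K)$, $\deg\det h=0$. Set
\[
  \|\vec z\|_\tau=\max_i(\deg z_i-\tau_i),\qquad
  H(\tau)=\{\vec z\in M\mid\|\vec z\|_\tau\leq0\}.
\]
Expanding the determinant, we see that every basis $\vec v_1,\ldots,\vec v_d$ of $M$ satisfies $\sum_k\|\vec v_k\|_\tau\geq-\tr\tau$. The basis is called \emph{reduced} at $\tau$ if equality holds. In this case Cramer's rule gives
\[
  \Big\|\sum_k a_k\vec v_k\Big\|_\tau=\max_k\big(\deg a_k+\|\vec v_k\|_\tau\big),\qquad a_k\in\K.
\]
So, after reordering, the numbers $\|\vec v_k\|_\tau$ are the successive minima $L_k(M,\tau)$, and
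\begin{equation}\label{eq:H}
  H(\tau)=\Big\{\sum_k a_k\vec v_k\ \Big|\ a_k\in\A,\ \deg a_k\leq-L_k(M,\tau)\Big\}.
\end{equation}
The next lemma is immediate from the ultrametric inequality.

\begin{lemma}\label{l:perturb}
Let $C>0$. Suppose the diagonal entries of a matrix $g$ have degree $0$, and the other entries have degree at most $-C$. Then $\deg\det g=0$, and $g$ preserves $\|\cdot\|_\tau$ whenever $\osc\tau<C$.
\end{lemma}

\subsection{Formal lattices and limit lattices}

\begin{proposition}\label{prop:formal}
Let $M$ be a formal lattice.
\begin{enumerate}[\upshape(i)]
\item For each alcove, $M$ has a basis reduced at all its points. The map $\vec L(M,\cdot)$ is affine on alcoves and integral on $\Z^d$.
\item If $\F=\Q$, there are lattices $\La_N$ with $\vec L(\La_N,N\tau)=N\vec L(M,\tau)+O(1)$ on each bounded set, as $N\to+\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
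The first statement is the usual reduction, cf. \cite{M41}. In the interior of an alcove, the maximum defining $\|\vec z\|_\tau$ is attained at a single coordinate of $\vec z\neq\vec 0$, which does not depend on $\tau$. If two basis vectors have the same leading coordinate, we shorten the longer one by subtracting a monomial multiple of the other. For fixed $\tau$ the norms lie in a discrete set and their sum is bounded below, so the process stops. Then the leading coordinates are distinct and their product dominates in the determinant. Hence the basis is reduced. Its norms are $n_i-\tau_i$ with $n_i\in\Z$, and their order is constant on the alcove.

To prove (ii), let $M=h\Q[t]^d$ and $T=\lceil e^N\rceil$. Rescale $h(T)\Z^d$ to covolume $1$. The scaling factor tends to a positive limit. Clearing the denominators in finitely many reduced bases and substituting $t=T$, we get $L_k(\La_N,N\tau)\leq NL_k(M,\tau)+O(1)$ for each $k$. By Minkowski's second theorem the sums of the two sides over $k$ differ by $O(1)$, which gives the opposite inequalities.
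\end{proof}

\begin{proposition}\label{prop:limit}
Every $\A$-lattice over a limit triple has a reduced basis at every point. The maps $\vec L(M,\cdot)$ arising from such lattices are exactly the profiles on $\R^d$.
\end{proposition}

\begin{proof}
Let $M=h\A^d$, $h=(h_n)$. Multiplying by a scalar of degree $0$, we may assume that $\La_n=h_n\Z^d$ has covolume $1$. Choose independent vectors of $\La_n$ attaining the minima at $N_n\tau$. They define elements of $M$. They generate sublattices of index at most $d!$, so these elements form a basis of $M$. By Minkowski's second theorem it is reduced at $\tau$. Hence
\[
  \vec L(M,\tau)=\lim\nolimits_\omega N_n^{-1}\vec L(\La_n,N_n\tau).
\]
By the Lipschitz property the same limit is attained, for all $\tau$, along a subsequence. Conversely, the lattices defining a profile have bases with entries $e^{O(N_n)}$, and thus define an $\A$-lattice.
\end{proof}

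\subsection{Placing a profile in a single lattice}

We need exponential mixing on the space of lattices with its invariant probability measure, see \cite[Section 3]{KM}. There are $\kappa>0$ and a Sobolev norm $\mathcal S$ such that for all smooth compactly supported $f,\varphi$ and all $a\in\mathrm{SL}_d(\R)$
\begin{equation}\label{eq:mixing}
  \Big|\int f(\La)\varphi(a^{-1}\La)\,d\La-\int f\int\varphi\,\Big|\ll\|a\|^{-\kappa}\mathcal S(f)\mathcal S(\varphi).
\end{equation}

\begin{lemma}\label{l:mixing}
Let $\Gamma_n$ be lattices with $\vec L(\Gamma_n,0)=O(N_n)$, where $N_n\to+\infty$. Let $D\subset\cT$ be bounded. If $\sigma\in\cT$ is large enough, there is a lattice $\La$ such that for infinitely many $n$
\[
  \big|\vec L\big(\La,N_n(\sigma+\tau)\big)-\vec L(\Gamma_n,N_n\tau)\big|\leq1\quad\text{ for all }\tau\in D.
\]
\end{lemma}

\begin{proof}
Write $\Gamma_n=h_n\Z^d$, $h_n\in\mathrm{SL}_d(\R)$, $\|h_n\|=e^{O(N_n)}$. Set
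\[
  a_n=\diag(e^{N_n\sigma_i})h_n,\qquad
  \mathcal U_n=\big\{g\Z^d\ \big|\ g\in\mathrm{SL}_d(\R),\ \|g-I\|<e^{-BN_n}\big\}.
\]
If $B$ is large, independently of $\sigma$, the required inequality holds for all $\La\in a_n\mathcal U_n$. There is a smooth $\varphi_n\geq0$ supported in $\mathcal U_n$, with integral $1$ and $\mathcal S(\varphi_n)=e^{O(N_n)}$. On the other hand, $\log\|a_n\|\geq N_n|\sigma|/d-O(N_n)$. So, for large $\sigma$, \eqref{eq:mixing} shows that each nonempty open set meets $a_n\mathcal U_n$ for all large $n$. By Baire's theorem some $\La$ belongs to infinitely many of the sets $a_n\mathcal U_n$.
\end{proof}

\section{Rigidity and the failure of local laws}\label{sec:rigidity}

\subsection{Recovering the variable and proving Theorem \ref{t:rigidity}}\label{sec:variable}

Proposition \ref{prop:formal} gives (ii)$\implies$(iii), and (iii)$\implies$(i) is clear. Suppose (i) holds. Then $\vec P=\vec L(M,\cdot)$ for an $\A$-lattice $M$ over a limit triple. We shall find in $\A$ an element that plays the part of the variable $t$.

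Below, $\rho$ and $\sigma$ are points of $\Z^d$ with $\osc\rho$, $\osc\sigma$ so large that $\vec P=\vec E$ at all the points involved. Dimensions are taken over $\F$.

\paragraph{The spaces $G(\sigma)$.}
If $-d\leq\tr\sigma\leq0$, then by \eqref{eq:H} the space $H(\sigma)$ is spanned over $\F$ by $d+\tr\sigma$ vectors of a basis of $M$. In particular, $H(\rho)=\F\vec v_\rho$ if $\tr\rho=1-d$. Since $P_1(\rho-\vec e_i)=1$, we have
\begin{equation}\label{eq:exact}
  \deg(\vec v_\rho)_i=\rho_i,\qquad i=1,\ldots,d.
\end{equation}
If $\tr\sigma=2-d$, the vectors $\vec v_{\sigma-\vec e_i}$ lie in the two-dimensional space $H(\sigma)$. By \eqref{eq:exact} any two of them form its basis.

For $0\leq\tr\sigma\leq2$ let $G(\sigma)\subset H(\sigma)$ be the $\F$-span of all $\vec v_\rho$ with $\rho\leq\sigma$ coordinatewise. If $\rho_i<\sigma_i$ for some $i\geq3$, then $\vec v_\rho$ is a combination of $\vec v_{\rho+\vec e_i-\vec e_1}$ and $\vec v_{\rho+\vec e_i-\vec e_2}$. Therefore $G(\sigma)$ is spanned by the vectors $\vec v_{\sigma-a\vec e_1-b\vec e_2}$ with $a,b\geq0$, $a+b=d+\tr\sigma-1$. Their first coordinates have distinct integer degrees. Hence
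\begin{equation}\label{eq:dimG}
  \dim G(\sigma)=d+\tr\sigma,
\end{equation}
and the first coordinate of each nonzero element of $G(\sigma)$ has integer degree. For $\tr\sigma=0$ we get $G(\sigma)=H(\sigma)$.

Let $s=\tr\sigma\in\{1,2\}$ and let $W$ be the $\K$-span of $H(\sigma-\vec 1)$. The first $s$ minima at $\sigma$ equal $-1$, and the others vanish. By \eqref{eq:H} the image of $H(\sigma)$ in $\K^d/W$ has dimension $d-s$. The same holds for the image of $G(\sigma)$, because $G(\sigma)$ contains $H(\sigma-s\vec e_1)$, which spans $\K^d$. So \eqref{eq:dimG} gives
\begin{equation}\label{eq:2s}
  \dim\big(G(\sigma)\cap W\big)=2s.
\end{equation}

\paragraph{The variable.}
Take $s=1$ and $\rho=\sigma-\vec 1$. Then $G(\sigma)\cap W=U_\rho\vec v_\rho$, where $U_\rho$ is a two-dimensional subspace of $\A$ containing $\F$. Its nonzero elements have integer degrees not exceeding $1$. By \eqref{eq:discrete}, those outside $\F$ have degree exactly $1$.

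Take $s=2$, and write $\vec v_i$, $U_i$ for $\vec v_\rho$, $U_\rho$ with $\rho=\sigma-\vec 1-\vec e_i$. All the spaces $U_i\vec v_i$ lie in $G(\sigma)\cap W$, which by \eqref{eq:2s} equals $U_1\vec v_1\oplus U_2\vec v_2$. For $i\geq3$ we have $\vec v_i=a\vec v_1+b\vec v_2$ with $a,b\in\F^\ast$, and $\vec v_1,\vec v_2$ are independent over $\K$. Hence $U_i\subset U_1\cap U_2$, that is,
\[
  U_1=\ldots=U_d.
\]
Thus $U_\rho$ does not change under the steps $\vec e_i-\vec e_j$. Since $\dim\cT\geq2$, any two distant integer points of equal trace can be joined by such steps avoiding a given bounded set. So there is $T\in\A$ of degree $1$ such that $U_\rho=\F+\F T$ for all distant $\rho$. This $T$ is transcendental over $\F$, and $\deg$ restricts to the usual degree on $\F(T)$.

\paragraph{The formal lattice.}
If $\tr\sigma=1$ and $\rho=\sigma-\vec 1$, then $H(\sigma-\vec e_i)$ contains $\vec v_\rho$, but by \eqref{eq:exact} it does not contain $T\vec v_\rho$. Hence $G(\sigma)=H(\sigma-\vec e_i)\oplus\F T\vec v_\rho$, and all the spaces $H(\sigma-\vec e_i)$ generate the same $\F[T]$-module. By the same connectedness, the spaces $H(\sigma)$ for all distant $\sigma$ of trace zero generate one $\F[T]$-module $M'$. It is generated by a basis of $M$ and contains all distant $\vec v_\rho$.

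Given $C>0$, choose for each $j$ a distant $\rho$ with $\rho_j-\rho_i\geq C$ for all $i\neq j$. Take $T^{-\rho_j}\vec v_\rho$ as the $j$-th column of a matrix $g$. By \eqref{eq:exact}, Lemma \ref{l:perturb} applies to $g$. Its columns form a basis of the $\F(T)$-span of $M'$, so $g^{-1}M'$ is a formal lattice over $\F$ in the variable $T$. A reduced basis of this lattice is also a reduced basis of $g^{-1}M$. Hence
\[
  \vec P(\tau)=\vec L(g^{-1}M,\tau)=\vec L(g^{-1}M',\tau)\qquad\text{ for }\osc\tau<C.
\]

It remains to replace $\F$ with $\Q$. Write $g^{-1}M'=f^{-1}h\,\F[T]^d$ with a polynomial $f$ and a polynomial matrix $h$. For each of the finitely many alcoves in question choose $u\in\mathrm{GL}_d(\F[T])$ such that the columns of $f^{-1}hu$ are reduced on it. The degrees of $f$, $\det h$, $\det u$, and of the entries of $hu$ are determined by finitely many equations and inequations in the coefficients of $f,h,u$. By the transfer property these have a rational solution. This proves Theorem \ref{t:rigidity}.\qed

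\begin{remark}
For $d=2$ the spaces $U_\rho$ are generated by $1$ and the large partial quotients of a continued fraction, and these are unrelated to each other. It is the third vector $\vec v_3$ that forces them to coincide.
\end{remark}

\subsection{Counting defects}\label{sec:defects}

Let $d\geq3$ and $\mu_0=(-1,0,\ldots,0,1)$. For a finite set $S\subset\cT\cap\Z^d$ let $\vec E_S$ be the map that is affine on alcoves, equals $\mu_0$ on $S$, and equals $\vec E$ at all the other vertices. It differs from $\vec E$ only at points $\tau$ with $\osc{\tau-\sigma}\leq1$ for some $\sigma\in S$. We show that one such defect can be realised, whereas most sets of defects cannot. For $\mu\in\Z^d$ we write $t^\mu=\diag(t^{\mu_i})$.

\begin{lemma}\label{l:polynomials}
Let $\mu\in\{0,\mu_0\}$ and $l\in\mathbb N$. For $g=g_0+g_1t^{-1}+\ldots+g_lt^{-l}$ with rational matrices $g_i$ and $\det g_0\neq0$, set $M_g=gt^\mu\Q[t]^d$.
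\begin{enumerate}[\upshape(i)]
\item We have $\vec L(M_g,0)=\mu$. Every formal lattice over $\Q$ with this property has the same minima as some $M_g$ for $\osc\tau\leq l$.
\item For each $\tau\in\cT\cap\Z^d$ with $\osc\tau\leq l$ there is a polynomial $\Delta_\tau$ of degree at most $2dl$ in the entries of $g_0,\ldots,g_l$ such that
$\vec L(M_g,\tau)=0\iff\Delta_\tau(g)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A basis is reduced at $0$ with norms $\mu$ if and only if its matrix is $gt^\mu$, where $g$ and $g^{-1}$ have entries of nonpositive degree. Truncating the expansion of $g$ multiplies it on the left by $I+O(t^{-l-1})$. So (i) follows from Lemma \ref{l:perturb}.

Next, $\vec L(M_g,\tau)=0$ if and only if $H(\tau-\vec 1)=\{\vec 0\}$. If $g\vec z\in H(\tau-\vec 1)$, then $\|\vec z\|_0=\|g\vec z\|_0<l$. The elements of $t^\mu\Q[t]^d$ with this bound form a space of dimension $dl$. On this space the condition $g\vec z\in H(\tau-\vec 1)$ is a linear system whose coefficients are linear in $g$. Take for $\Delta_\tau$ the sum of the squares of its minors of order $dl$.
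\end{proof}

\begin{lemma}\label{l:one_defect}
If $S$ contains at most one point, then on each bounded set $\vec E_S$ coincides with the minima of a formal lattice over $\Q$.
\end{lemma}

\begin{proof}
Multiplication by $t^\sigma$, $\sigma\in\cT\cap\Z^d$, translates the minima by $\sigma$. So it suffices to treat $S=\{0\}$.

Let $\tau\in\cT\cap\Z^d$ be nonzero, say $\tau_1,\ldots,\tau_m>0\geq\tau_{m+1},\ldots,\tau_d$. Set $n=\tau_1+\ldots+\tau_m$ and $b_i=\sum_{j<i}|\tau_j|$. Define $M$ by the conditions
\[
  z_1,\ldots,z_m\in\Q[t],\qquad z_i-t^{b_i-2n-1}X\in\Q[t]\ \text{ for }i>m,\qquad X=\sum_{j\leq m}t^{b_j}z_j.
\]
It has a unipotent basis with entries of nonpositive degree, so $\vec L(M,0)=0$. In $H(\tau-\vec 1)$, the conditions on $z_1,\ldots,z_m$ make $X$ an arbitrary polynomial of degree less than $n$, and $X$ determines $\vec z$. The remaining conditions say that the coefficients of $t,\ldots,t^n$ in $X$ vanish. Hence $\dim H(\tau-\vec 1)=1$, and by \eqref{eq:H} we get $\vec L(M,\tau)=\mu_0$.

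Applying Lemma \ref{l:polynomials} with $\mu=\mu_0$ to $t^{-\tau}M$, we see that $\Delta_{-\tau}$ is not the zero polynomial. Therefore some rational $g$ satisfies $\vec L(M_g,\tau)=0$ for all nonzero $\tau\in\cT\cap\Z^d$ with $\osc\tau\leq l$.

Finally, let $\sigma\in\Z^d$, $0<\tr\sigma<d$, $\osc\sigma<l$. There are at least two points $\tau\in\cT\cap\Z^d$ with $\tau\leq\sigma\leq\tau+\vec 1$, and one of them is nonzero. So each $L_k(M_g,\sigma)$ equals $-1$ or $0$, that is, $\vec L(M_g,\sigma)=\vec E(\sigma)$. Since $l$ is arbitrary, Proposition \ref{prop:formal} completes the proof.
\end{proof}

\begin{proposition}\label{prop:count}
Among the subsets $S$ of $\{\tau\in\cT\cap\Z^d\mid0<\osc\tau\leq l\}$, at most $e^{O(l\log l)}$ are such that $\vec E_S$ is a profile. In particular, there is a finite set $S\subset(\cT\cap10\Z^d)\setminus\{0\}$ such that $\vec E_S$ is not a profile.
\end{proposition}

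\begin{proof}
If $\vec E_S$ is a profile, then by Theorem \ref{t:rigidity} and Lemma \ref{l:polynomials} with $\mu=0$ there is $g$ such that $S=\{\tau\mid\Delta_\tau(g)=0\}$. By a theorem of R\'onyai, Babai, and Ganapathy \cite{RBG}, any $m$ polynomials of degree at most $\delta$ in $n$ variables have at most $\binom{m\delta+n}{n}$ zero-patterns. Here $m=O(l^{d-1})$, and $\delta$, $n$ are $O(l)$. This gives the first statement. The number of sets $S$ that lie in $10\Z^d$ is at least $2^{cl^{d-1}}$ for large $l$, with $c>0$. As $d\geq3$, the second statement follows.
\end{proof}

\subsection{Passing to a subspace}

Let $V\subset\cT$ be as in Theorem \ref{t:nonlocal}, and set $r=\dim V+1\geq3$. The differences $\tau_i-\tau_1$ span the dual of $V$. So, after renumbering, the map $\tau\mapsto\tau'=(\tau_1,\ldots,\tau_r)$ induces an isomorphism $V\to\R^r/\R\vec 1$.

Take $S$ from Proposition \ref{prop:count} in dimension $r$. Choose a ball $D=\{\tau\in V\mid|\tau|\leq R\}$ so large that
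\begin{itemize}
\item $\vec E_S$ is not a profile on $D'=\{\tau'\mid\tau\in D\}$;
\item $|\tau|\leq R-2$ for each $\tau\in V$ with $\vec E_S(\tau')\neq\vec E(\tau')$ or $\osc{\tau'}\leq2$.
\end{itemize}
For $S'\subset S$ and $\tau\in D$ let $\vec P_{S'}(\tau)$ be the nondecreasing list of the numbers
\[
  (\vec E_{S'})_k(\tau')-(d-r)a,\quad k\leq r,\qquad\text{ and }\qquad ra-\tau_i,\quad i>r.
\]
Here $a$ is so large that the numbers of the first group are less than those of the second group. If $|S'|\leq1$, take the lattices $\La_N\subset\R^r$ given by Lemma \ref{l:one_defect} and Proposition \ref{prop:formal}. Then $\Gamma_{S',N}=e^{-(d-r)aN}\La_N\oplus e^{raN}\Z^{d-r}$ satisfies
\begin{equation}\label{eq:local_models}
  \vec L(\Gamma_{S',N},N\tau)=N\vec P_{S'}(\tau)+O(1),\qquad\tau\in D.
\end{equation}

\begin{lemma}\label{l:subspace}
The map $\vec P_S$ is not a profile on $D$.
\end{lemma}

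\begin{proof}
We may assume that $r<d$. Suppose $\vec P_S=\vec L(M,\cdot)$ on $D$ for an $\A$-lattice $M$ over a limit triple. Since $L_r<L_{r+1}$, the $\K$-span $W$ of the first $r$ vectors of a reduced basis is locally constant, hence constant on $D$. Let $w_I$ be the minors of order $r$ of a basis of $M\cap W$. The Laplace expansion for a reduced basis gives
\[
  \max_I\Big(\deg w_I-\sum_{i\in I}\tau_i\Big)=\sum_{k\leq r}L_k(M,\tau)=-\tr\tau'-r(d-r)a.
\]
The right hand side is affine. So a set $I$ that attains the maximum at $\tau=0$ attains it on the whole of $D$. By Cramer's rule, for $j\notin I$ we have $z_j=\sum_{i\in I}\lambda_{ji}z_i$ on $W$, where $\deg\lambda_{ji}\leq\tau_j-\tau_i$. Hence
\[
  \|\vec z\|_\tau=\max_{i\in I}(\deg z_i-\tau_i)\qquad\text{ for all }\vec z\in W,\ \tau\in D.
\]

Near the point $\rho=\vec e_1-\vec 1\in\R^r$ we have $\vec E_S=\vec E$, and interpolation gives $E_1(\tau')=\max_{k\leq r}(\rho_k-\tau_k)<E_2(\tau')$. Near the corresponding point of $D$ we thus have $L_1(M,\tau)=\|\vec z\|_\tau$ with a fixed $\vec z\in W$. Comparing the slopes, we see that the forms $\tau_i$, $i\in I$, coincide on $V$ with $\tau_1,\ldots,\tau_r$ in some order.

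Project $M\cap W$ to the coordinates from $I$, taken in this order, and multiply it by a scalar of degree $(d-r)a$. We get an $\A$-lattice in $\K^r$ whose minima on $D'$ are $\vec E_S$. By Proposition \ref{prop:limit} this contradicts the choice of $D$.
\end{proof}

\subsection{Application of rigidity and proof of Theorem \ref{t:nonlocal}}

By Lemma \ref{l:mixing} and \eqref{eq:local_models} there are $\sigma\in V$ with $|\sigma|>2R$, a lattice $\La_0$, and $N_n\to+\infty$ such that
\[
  \vec L\big(\La_0,N_n(\sigma+\tau)\big)=N_n\vec P_\varnothing(\tau)+O(1),\qquad\tau\in D.
\]
Passing to a subsequence, we make the balls $N_n(\sigma+D)$ disjoint. Extend $\Phi=\vec P_S-\vec P_\varnothing$ by zero to $V$ and set
\[
  \vec Q(\tau)=\vec L(\La_0,\tau)+\sum_nN_n\Phi\big(N_n^{-1}\tau-\sigma\big).
\]
This map is continuous and piecewise linear, and
\begin{equation}\label{eq:Q}
  \vec Q\big(N_n(\sigma+\tau)\big)=N_n\vec P_S(\tau)+O(1),\qquad\tau\in D.
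\end{equation}
If $\vec L(\La,\tau)-\vec Q(\tau)=o(|\tau|)$ on $V$, then the lattices $\diag(e^{-N_n\sigma_i})\La$ show that $\vec P_S$ is a profile. So (ii) follows from Lemma \ref{l:subspace}.

To prove (i), set $c=(|\sigma|+R+1)^{-1}$ and consider the ball $|\tau-\tau_0|\leq c|\tau_0|$. If all the terms of the sum vanish on it, take $\La=\La_0$. If the $n$-th term does not vanish on it, then the radius of the ball is at most $N_n$. Hence the ball is $N_n(\sigma+D_0)$, where $D_0\subset D$ has diameter at most $2$. As $S\subset10\Z^r$, we have $\vec P_S=\vec P_{S'}$ on $D_0$ for some $S'\subset S$ with $|S'|\leq1$. By \eqref{eq:local_models} and \eqref{eq:Q} we can take $\La=\diag(e^{N_n\sigma_i})\Gamma_{S',N_n}$. The error is bounded uniformly, since there are finitely many $S'$.\qed

\section{Universality in dimension three}\label{sec:universality}

In this section $d=3$, and $\F\subset\A\subset\K$ is a triple of either kind. For $\xi\in\K$ set $\dist\xi=\inf_{p\in\A}\deg(\xi-p)$. If $\dist\xi<0$, the infimum is attained at a unique $p$, by \eqref{eq:discrete}.

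\subsection{Multiplication by a fixed number}

Let $x\in\A$, $\deg x=1$, and let $\beta\in\K$. For an integer $j\geq0$ and rational $a\geq0$, $b>0$ consider the statement
\[
  \cW(j,a,b):\quad\text{there is a nonzero }g\in\A\text{ with }\deg g\leq a,\ \ \dist(gx^j\beta)\leq-b.
\]

\begin{proposition}\label{prop:simulation}
Let $J\geq1$. Consider a finite list of statements $\cW(j,a,b)$, $j\leq J$, and of negations of such statements. Suppose the list implies that $\dist(x^j\beta)\leq-1/2$ for $0\leq j\leq J$. Then one can write down a pattern, independent of the triple, which is satisfied by some $\A$-lattice if and only if the list is satisfied by some pair $(x,\beta)$.
\end{proposition}

We use the lattices
\begin{equation}\label{eq:normal_form}
  M=\big\{(q\alpha-p,\ q\beta-r,\ q\gamma-r)\ \big|\ p,q,r\in\A\big\},\qquad\deg(\gamma-\beta)=0.
\end{equation}
For $s\geq0$ and $a,b>0$ let $[s,a,b]_\beta$ denote the condition $P_1(-a,-b,s)\leq0$, and let $[s,a,b]_\gamma$ denote the condition $P_1(-a,s,-b)\leq0$. For the lattice \eqref{eq:normal_form} the first one means that some nonzero $q\in\A$ satisfies
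\[
  \deg q\leq s,\qquad\dist(q\alpha)\leq-a,\qquad\dist(q\beta)\leq-b.
\]
The second one means the same with $\gamma$ in place of $\beta$. The idea is that $\gamma$ forces one partial quotient $x$ to recur in the continued fraction of $\alpha$, and each occurrence multiplies $q\beta$ by $x$ modulo $\A$.

\begin{proof}
Choose an integer $\ell\geq3$ exceeding $J+a+b$ for each statement in the list. Let $\e_n=1$ if $n\equiv1\pmod4$, and $\e_n=0$ otherwise. Set
\[
  s_0=0,\quad s_n=3^n\ell\ \ (n\geq1),\quad a_n=s_{n+1}-\e_n,\quad B=s_{4J+2},\quad C=3B.
\]
Set $b_n=1/2$ for even $n$, and $b_n=B$ for odd $n$. The pattern is as follows:
\begin{enumerate}[(P1)]
\item $P_1\leq0$ at $(0,-C,-C)$ and $(-C,0,0)$, and $P_1=0$ at $(0,0,0)$, $(1-C,0,1)$, and $(1-C,1,0)$;
\item $[0,1,1]_\gamma$ holds, and $[0,1,2]_\gamma$ fails;
\item $[s_n,a_n,b_n]_\beta$ holds, and $[s_n,a_n+1,b_n]_\beta$ fails, for $0\leq n\leq4J+1$;
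\item $[s_n,a_n,B]_\gamma$ holds for $n\equiv1,2\pmod4$, $0<n<4J$;
\item $[s_{4j}+a,\,a_{4j}-a,\,b]_\beta$ holds or fails as the list prescribes for $\cW(j,a,b)$.
\end{enumerate}
All the points in (P2)--(P5) satisfy $\osc\tau<C$.

\medskip
\emph{Normal form.} Suppose $M$ satisfies the pattern. Then $\vec L(M,0)=0$, so each $\F$-basis of $H(0)$ is a basis of $M$. Take nonzero $\vec u\in H(0,-C,-C)$ and $\vec v\in H(-C,0,0)$. The equalities in (P1) give $\deg u_1=\deg v_2=\deg v_3=0$. Let $h$ have the columns $\vec u$, $(v_1,v_2,0)$, $(0,0,v_3)$. Then $h^{-1}M$ has the form \eqref{eq:normal_form} with $\deg\alpha\leq0$. By Lemma \ref{l:perturb} it satisfies (P2)--(P5).

\medskip
\emph{The convergents.} Let $q_n$ be given by $[s_n,a_n,b_n]_\beta$, and let $\theta_n=q_n\alpha-p_n$ be the corresponding error. By (P3) we have $-a_n-1<\deg\theta_n\leq-a_n$. For $n\leq4J$ set
\[
  \delta_n=q_np_{n+1}-q_{n+1}p_n=q_{n+1}\theta_n-q_n\theta_{n+1}\in\A.
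\]
Since $s_n-a_{n+1}\leq-a_n-1$, the term $q_{n+1}\theta_n$ dominates. Hence $\delta_n\neq0$ and
\[
  0\leq\deg\delta_n=\deg q_{n+1}+\deg\theta_n\leq\e_n.
\]
So, for $n\not\equiv1\pmod4$, we have $\delta_n\in\F^\ast$, $\deg q_{n+1}=s_{n+1}$, and $\deg\theta_n=-a_n$. Thus, for each $n\leq4J$, the elements $q_n,p_n$ generate the unit ideal, and at least one of the equalities $\deg q_n=s_n$, $\deg\theta_n=-a_n$ holds.

It follows that for $q,p\in\A$ and $0\leq a<\ell$
\begin{equation}\label{eq:multiples}
  \begin{cases}\deg q\leq s_n+a\\ \deg(q\alpha-p)\leq a-a_n\end{cases}
  \iff\quad(q,p)=g(q_n,p_n),\ \ g\in\A,\ \deg g\leq a.
\end{equation}
Indeed, the inequalities on the left imply that $qp_n-q_np$ has negative degree, so it vanishes.

\medskip
\emph{The number $x$.} Let $n\equiv1\pmod4$, $n<4J$. By (P4) and \eqref{eq:multiples}, both $\dist(q_n\gamma)$ and $\dist(q_{n+1}\gamma)$ are at most $-B$. As $\deg p_i\leq s_i$, we get $\dist(\delta_n\gamma)\leq-2$.

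By (P2), $\gamma$ is congruent modulo $\A$ to some $\xi$ with $-2<\deg\xi\leq-1$. So $\deg(\delta_n\xi-r_n)\leq-2$ for some $r_n\in\A$, whereas $-2<\deg(\delta_n\xi)\leq0$. Hence $r_n\in\F^\ast$, $\deg\delta_n=1$, $\deg\xi=-1$, and
\[
  \deg(\delta_n/r_n-1/\xi)<0.
\]
By \eqref{eq:discrete}, the element $x=\delta_n/r_n$ does not depend on $n$.

\medskip
\emph{The list holds.} For odd $n<4J$ we use the identity
\[
  \delta_{n-1}q_{n+1}+\delta_nq_{n-1}=(q_{n-1}p_{n+1}-q_{n+1}p_{n-1})q_n.
\]
Since $\dist(q_n\beta)\leq-B$, it gives $\dist(\delta_{n-1}q_{n+1}\beta+\delta_nq_{n-1}\beta)\leq2s_{4J}-B$. Here $\delta_{n-1}\in\F^\ast$, while $\delta_n$ lies in $\F^\ast x$ for $n\equiv1$ and in $\F^\ast$ for $n\equiv3\pmod4$. Starting from $q_0\in\F^\ast$, we get by induction
\[
  \dist(q_{4j}\beta-\kappa_jx^j\beta)\leq J+2s_{4J}-B<-\ell,\qquad\kappa_j\in\F^\ast,\quad0\leq j\leq J.
\]
Together with \eqref{eq:multiples}, this shows that each condition in (P5) is equivalent to the corresponding $\cW(j,a,b)$. So $(x,\beta)$ satisfies the list.

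\medskip
\emph{The converse.} Let $(x,\beta)$ satisfy the list, and set $f=x^\ell-1$. The list is not affected if we change $\beta$ by an element of $\A$, or by an element of degree at most $-\ell$. So we may assume that $f\beta\in\A$ and $\deg\beta<0$. Set $\gamma=1+1/x$.

We build a continued fraction $[0;A_1,A_2,\ldots]$ over $\Q[x]$, with the denominators $Q_{-1}=0$, $Q_0=1$, $Q_i=A_iQ_{i-1}+Q_{i-2}$. Suppose that $Q_{5j}$ is prime to $x$ and $Q_{5j}\equiv x^j\pmod f$. Choose $A_{5j+1}$ so that $xf$ divides $Q_{5j+1}$. Take any $A_{5j+2}$, and set $A_{5j+3}=x$. Then
\[
  Q_{5j+3}\equiv xQ_{5j}\pmod{xf}.
\]
Choose $A_{5j+4}$ so that $f$ divides $Q_{5j+4}$, and take $A_{5j+5}$ prime to $x$. Then $Q_{5j+5}$ is prime to $x$ and congruent to $x^{j+1}$ modulo $f$, so the process continues.

Let $q_{4j},q_{4j+1},q_{4j+2},q_{4j+3}$ be $Q_{5j},Q_{5j+1},Q_{5j+3},Q_{5j+4}$. Apart from $A_{5j+3}$, the partial quotients are restricted only modulo $xf$. Hence we can arrange that $\deg q_n=s_n$. Let $\alpha$ be a sufficiently late convergent. Then $\dist(q_n\alpha)=-a_n$, and \eqref{eq:multiples} holds, for all $n\leq4J+1$.

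Consider the lattice \eqref{eq:normal_form}. We have $q_n\beta\in\A$ for odd $n$, and $q_n\beta\equiv x^{\lceil n/4\rceil}\beta$ modulo $\A$ for even $n$. We also have $q_n\gamma\in\A$ for $n\equiv1,2\pmod4$, and $\dist\gamma=-1$. This gives (P2)--(P5).

For (P1), note that the basis $(1,0,0)$, $(0,1,1)$, $(\alpha,\beta,\gamma)$ is reduced at $0$ with zero norms. Its first two vectors give $P_1\leq0$ at all five points. A nonzero vector of negative norm at $(1-C,0,1)$ or $(1-C,1,0)$ would have $0\leq\deg q<1$ and $\dist(q\alpha)<1-C$. This is impossible, as $\deg\alpha=-s_1$.
\end{proof}

\subsection{Digits and Hankel determinants}

Set $\eta=1/(4J)$ and suppose that
\begin{equation}\label{eq:small_digits}
  \cW(j,0,1-\eta)\text{ holds for }0\leq j\leq J.
\end{equation}
Let $\beta_j$ be the element of degree at most $\eta-1$ that is congruent to $x^j\beta$ modulo $\A$. The \emph{digits}
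\[
  c_j=x\beta_j-\beta_{j+1},\qquad0\leq j<J,
\]
lie in $\A$ and have degree at most $\eta$. Any $J$ such elements are the digits of $\beta=\sum_jc_jx^{-j-1}$, which satisfies \eqref{eq:small_digits}.

\begin{lemma}\label{l:digits}
Under assumption \eqref{eq:small_digits} we have
\begin{enumerate}[\upshape(i)]
\item $\deg c_j\leq e\iff\cW(j,0,1-e)$, for $j<J$ and rational $e\in[-\frac12,\eta]$;
\item $\det(c_{j+a+b})_{0\leq a,b\leq m}=0\iff\cW\big(j,m+\frac13,m+\frac53\big)$, for $j+2m+2\leq J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (i) follows from $x\beta_j=c_j+\beta_{j+1}$ and $\deg\beta_{j+1}<-1/2$.

Let us prove (ii). Given $y_0,\ldots,y_{m+1}\in\A$ of degree at most $(m+1)\eta$, set
\[
  g=\sum_by_bx^b,\qquad\theta=\sum_by_b\beta_{j+b},\qquad r_a=\sum_by_bc_{j+a+b}.
\]
Then $\theta\equiv g\beta_j$ modulo $\A$, and the last nonzero term dominates in $g$. Since $(m+2)\eta\leq1/4$, iterating the definition of digits gives
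\begin{equation}\label{eq:pade}
  \deg\Big(x^{m+1}\theta-\sum_{a=0}^mr_ax^{m-a}\Big)\leq-\frac34.
\end{equation}

Denote the determinant by $\Delta$. If $\Delta=0$, the system $r_0=\ldots=r_m=0$ has a nonzero solution with $y_{m+1}=0$ made of minors of the matrix. Then $g\neq0$, $\deg g\leq m+\frac14$, and $\deg\theta\leq-m-\frac74$, as required.

Let $\Delta\neq0$. By Cramer's rule we can solve $r_0=\ldots=r_{m-1}=0$, $r_m=\Delta$ with $y_{m+1}=0$. We can also solve $r_0=\ldots=r_m=0$ with $y_{m+1}=\Delta$. By \eqref{eq:pade} the resulting pairs satisfy
\[
\begin{array}{ll}
  \deg g_1\leq m+\frac14, & -m-1\leq\deg\theta_1\leq-m-\frac34,\\[1mm]
  m+1\leq\deg g_2\leq m+\frac54,\quad & \deg\theta_2\leq-m-\frac74.
\end{array}
\]
In particular, $g_2\theta_1\neq g_1\theta_2$. Suppose that $g\in\A$, $\theta\equiv g\beta_j$ modulo $\A$, $\deg g\leq m+\frac13$, and $\deg\theta\leq-m-\frac53$. Then both elements $g\theta_i-g_i\theta$ lie in $\A$ and have negative degree. So they vanish, and $g=0$.
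\end{proof}

\subsection{Application of general theory and proof of Theorem \ref{t:universal}}

Let a height problem be given. By a \emph{symbol} we mean $0$, $1$, or an unknown. Introducing new unknowns, we may assume that each equation has the form $uv+v'=v''$ with symbols $u,v,v',v''$. The new unknowns are polynomials in the old ones, so we can supply upper bounds for their degrees that impose no restriction.

\paragraph{Bilinear equations.}
Consider the points $\vec a(u_1,u_2,u_3)=(1,u_1,u_2,u_3)$ for all triples of symbols, and the linear forms
\[
  z_i-uz_0\ \ (i=1,2,3),\qquad z_i-z_1\ \ (i=2,3),\qquad z_3-uz_1-z_2
\]
in $z_0,\ldots,z_3$, for all symbols $u$. Replace each coordinate of each point, and each coefficient of each form, by its own new unknown in $\A$. We require it to vanish if it replaces $0$, to lie in $\F^\ast$ if it replaces $\pm1$, and to obey the bounds for $y_i$ if it replaces $\pm y_i$. We also require a form to vanish at a point whenever, before the replacement, this was an identity or one of the equations.

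A solution of the old system gives a solution of the new one. Conversely, consider a solution of the new system. Scaling the points, the axes, and the forms by elements of $\F^\ast$, we may assume that $z_0=1$ at each point, that $\vec a(1,1,1)=(1,1,1,1)$, and that the first term written in each form has coefficient $1$. The forms of the first kind show that the $i$-th coordinate of a point depends only on the symbol $u_i$. Those of the second kind, evaluated at $\vec a(1,1,1)$ and $\vec a(u,u,u)$, show that the value of a symbol is the same for all $i$. The coefficients of the forms of the third kind are then determined by $\vec a(1,0,u)$ and $\vec a(0,1,1)$. Evaluating at $\vec a(v,v',v'')$, we recover the equations.

\paragraph{Coefficients of an inverse series.}
Number the points and the forms together by $1,\ldots,n$, and set $w=10^{n+1}$. To the unknown with index $i\in\{0,1,2,3\}$ in the object number $k$ assign the weight $w+10^k+i$ if the object is a point, and $w+10^k-i$ if it is a form. These weights are distinct.

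Let $F(X)=\sum_iF_iX^i$, where $F_0\in\F^\ast$ is one more unknown, $F_i$ is the unknown of weight $i$ if there is one, and $F_i=0$ for all other $i\in\Z$. Suppose the object $k$ is a point $\vec a$, and the object $k'$ is a form $\vec b$. Set $m+1=2w+10^k+10^{k'}$. This number is a sum of weights only when the summands are the weights of $a_i$ and $b_i$ with the same $i$. So the coefficient of $X^{m+1}$ in $1/F$ equals $2F_0^{-3}\,\vec b(\vec a)$. Computing the same coefficient by Cramer's rule, we get
\begin{equation}\label{eq:hankel}
  \det(F_{1-m+a+b})_{0\leq a,b\leq m}=\pm2F_0^{m-1}\,\vec b(\vec a).
\end{equation}

\paragraph{The list.}
Take $J=6w$. Multiplying all the bounds by a positive constant amounts to rescaling $N_n$. So we may assume that the upper bounds do not exceed $\eta$. Negative lower bounds can be replaced with $-1/2$. Note also that, for $c\in\A$, the condition $c=0$ means $\deg c\leq-1/2$, and $c\in\F^\ast$ means $-1/2<\deg c\leq0$.

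Require \eqref{eq:small_digits}, and identify the digit $c_j$ with $F_{j-3w}$. By statement (i) of Lemma \ref{l:digits}, all the conditions on individual coefficients become statements $\cW$ or their negations. By statement (ii) with $j=3w+1-m$ and by \eqref{eq:hankel}, so do the equations $\vec b(\vec a)=0$.

Proposition \ref{prop:simulation} now gives a pattern with the following property: for every triple, some $\A$-lattice satisfies the pattern if and only if the rescaled height problem has a solution in $\A$. By the transfer property, a height problem is solvable if and only if it has a solution over some limit triple. It remains to apply Proposition \ref{prop:limit}.\qed

\subsection{Concerning Hall's conjecture, $abc$, and rational points}

\begin{proof}[Proof of Corollary \ref{cor:abc}]
By Theorem \ref{t:universal} it suffices to give the height problems. For Hall's conjecture take
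\[
  x^3-y^2=z,\qquad2<\deg x\leq3,\qquad\deg y\leq5,\qquad-1<\deg z\leq1.
\]
If there are solutions with common denominators $q=e^{o(N)}$, then the integers $q^2x$, $q^3|y|$ violate the conjecture. Conversely, suppose that $0<|x^3-y^2|\leq x^\vartheta$ for arbitrarily large $x$, where $1/3\leq\vartheta<1/2$. Then $N=\vartheta\log x$ shows that the problem is solvable.

For the $abc$ conjecture, let the $k$-th problem be
\[
  a+b=c,\qquad ua+vb=1,\qquad abcw=r^k,\qquad-1<\deg r\leq1<\deg c,
\]
with the upper bound $2$ for $a,b,c,u,v$ and the upper bound $k$ for $w$. Suppose it is solvable, with common denominators $q=e^{o(N)}$. Then the integers $qa,qb,qc$ are nonzero, their greatest common divisor divides $q^2$, and the radical of their product is at most $q^2|r|$. This contradicts the conjecture.

Conversely, suppose that $\rad(abc)\leq c^{1-\e}$ for infinitely many coprime triples of positive integers with $a+b=c$, where $0<\e<1$. Take $k\geq6/\e$ and $r=\prod_pp^{\lceil v_p(abc)/k\rceil}$. Then $abc$ divides $r^k$, and $r\leq\rad(abc)c^{3/k}\leq c^{1-\e/2}$. So the $k$-th problem is solvable, with $N=(1-\e/2)\log c$.
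\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:H10}]
Given a polynomial $f$, consider the height problem $f=0$ with all the upper bounds equal to $0$. It is solvable if and only if $f$ has a rational zero. Take the corresponding pattern, and an integer $l$ such that $\osc\tau\leq l$ at all its points.

There are finitely many maps on this hexagon that are affine on alcoves, integral on $\Z^3$, $1$-Lipschitz, and vanish at the origin. List those that satisfy the pattern. If one of them is a profile, then $f$ has a rational zero by Theorem \ref{t:universal}. Conversely, if $f$ has a rational zero, the proof of Theorem \ref{t:universal} applied to $\Q\subset\Q[t]\subset\Q(t)$ gives a formal lattice satisfying the pattern. By Proposition \ref{prop:formal} its minima form a profile that belongs to the list.
\end{proof}

\end{document}
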